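\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\hgd}{hgd}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zz}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title[The Hilbert--Grunwald property]{Tangent lines, radicals, and the Hilbert--Grunwald property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"onig and Neftin determined, over number fields such as $\mathbb Q$, the finite groups $G$ for which the specializations of one $G$-extension of $K(t)$ solve every Grunwald problem away from finitely many primes. We give a short proof of their theorem, including its form for the local dimension. All obstructions come from the action of a local Galois group on a tangent line. The converse comes from substituting $\fp$-adic radicals into finitely many power series.
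\end{abstract}
\maketitle

\section{Introduction and main results}

Let $K$ be a number field and $G\neq 1$ a finite group. A \emph{Grunwald problem} for $G$ prescribes, at each of finitely many primes $\fp$ of $K$, a Galois extension of $K_\fp$ whose group embeds into $G$. A \emph{solution} is a Galois extension of $K$ with group $G$ and these completions. A $G$-extension $E/F$ of function fields over $K$ has the \emph{Hilbert--Grunwald property} if:

\smallskip
(HG) Every Grunwald problem for $G$ that avoids a certain finite set of primes is solved by a specialization of $E/F$ at a $K$-rational place.
\smallskip

D\`ebes and Ghazi \cite{DG} showed that any $K$-regular $G$-extension of $K(t)$ satisfies (HG) as far as unramified problems are concerned. K\"onig, Legrand and Neftin \cite[Theorem 6.2]{KLN} showed that none satisfies it in full if $G$ has a non-cyclic abelian subgroup. This led to:

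\begin{question}
Which groups $G$ have an extension in one variable satisfying (HG)?
\end{question}

The purpose of this note is to give a simpler proof of the answer found by K\"onig and Neftin.

\begin{theorem}[{\cite[Theorem 1.1]{KN2}}]\label{thm:main}
Let $K\subset\mathbb R$ be a number field with $K(\zeta_\ell)\ne K(\zeta_r)$ for all primes $\ell\neq r$. The following are equivalent:
\begin{itemize}
\item[i)] Some $K$-regular $G$-extension $E/K(t)$ satisfies {\rm (HG)}.
\item[ii)] $G=A$, or $G=A\rtimes B$ is a Frobenius group with kernel $A$ and complement $B$, where $A$ and $B$ are cyclic, each of order $2$ or an odd prime power.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:frob}
For $A,B\ne1$, the group $A\rtimes B$ is Frobenius with kernel $A$ exactly when no nontrivial element of $B$ commutes with a nontrivial element of $A$. Each nontrivial element then lies, together with its centralizer, in $A$ or in a conjugate of $B$. So in the groups of ii), \emph{the centralizer of each nontrivial element is cyclic, of order $2$ or an odd prime power}.
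\end{remark}

A few more lines give their companion result.

\begin{theorem}[{\cite[Theorem 1.2]{KN2}}]\label{thm:qi}
Let $\sqrt{-1}\in K$, and assume $K(\zeta_\ell)\ne K(\zeta_r)$ for all primes $\ell\ne r$. If some $K$-regular $G$-extension of $K(t)$ satisfies {\rm (HG)}, then $G$ is cyclic of prime power order, or Frobenius with kernel and complement of that kind, or generalized quaternion. The converse is true whenever $G$ has a generic extension over $K$.
\end{theorem}

Two invariants from \cite{KN1} put these results in context. Consider finite families of Galois extensions $E_i/F_i$ of function fields of transcendence degree at most $d$ over $K$, with groups embedding into $G$. The \emph{Hilbert--Grunwald dimension} $\hgd_K(G)$ is the least $d$ for which some family jointly satisfies (HG). The \emph{local dimension} $\ld_K(G)$ is the least $d$ for which some family specializes over $K_\fp$, for almost all $\fp$, to every Galois extension of $K_\fp$ with group embedding into $G$. We prove Theorem \ref{thm:main} in the strong form \cite[Theorem 4.1]{KN2}, which also decides when these invariants equal $1$.

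The proof in \cite{KN2} rests on Beckmann's inertia theorem \cite{Be} and on the description of decomposition groups and completions of specializations in \cite[Theorems 4.1 and 4.4]{KLN}. For necessity, three obstructions are established separately over $K(t)$ and carried over to other curves by suitable projections. For sufficiency, local extensions are sorted by group and ramification index, and completions are constructed for each type, the non-abelian ones in \cite{KN1}.

We use none of these results. Two observations take their place.
\begin{itemize}
\item After a fixed extension of scalars, the Galois group of a ramified specialization acts faithfully and semilinearly on a line (Proposition \ref{prop:line}). This is seen directly on any curve, and each obstruction follows in a few lines.
\item For the groups in ii), every ramified local extension at a prime not dividing $|G|$ lies in the splitting field of a binomial $X^N-s$, with $N=|G|^2$ (Lemma \ref{lem:radical}). So one kind of completion serves for all local extensions, cyclic or not.
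\end{itemize}

Several ideas are borrowed. The three forbidden subgroups, the Frobenius classes that detect them, and the plan of prescribing completions of $E/K(t)$ come from \cite{KLN,KN1,KN2}. That ramification forces a point to meet the ramification locus modulo $\fp$ goes back to Grothendieck and to \cite{Be}, and the action on a tangent line is a form of the classical tame inertia character. Eisenstein's theorem was applied to specializations in \cite{KLN}. Lemma \ref{lem:unram} is essentially from \cite{DG}. Lemma \ref{lem:approx} is due to Saltman \cite{Sa}, and we prove it with tori in the manner of \cite{CTS}; see also \cite[\S2]{HS}. The short proofs are included, so that Theorem \ref{thm:main} depends only on textbook results.

\section{Preliminaries}

\subsection{Completions of number fields}\label{sec:local}
We write $G_k$ for the absolute Galois group of a field $k$. Homomorphisms are continuous, and ``almost all'' means all but finitely many. For each finite prime $\fp$ we choose an embedding $\overline K\subset\overline{K_\fp}$; none of our exceptional sets of primes depends on these choices. Let $q$ be the norm of $\fp$ and $\pi$ a uniformizer.

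The tame quotient of $G_{K_\fp}$ is generated by a generator $\tau$ of tame inertia and any lift $\sigma$ of Frobenius, with the single relation $\sigma\tau\sigma^{-1}=\tau^q$. Thus for $\fp\nmid |G|$, homomorphisms $\varphi:G_{K_\fp}\to G$ correspond to pairs
\begin{equation}\label{eq:tame}
(a,b)=(\varphi(\tau),\varphi(\sigma))\in G^2,\qquad bab^{-1}=a^q,
\end{equation}
and $\varphi$ is ramified exactly when $a\ne1$.

\subsection{Function field extensions}\label{sec:ff}
Let $E/F$ be a $G$-extension of function fields in one variable over $K$. It is \emph{$K$-regular} if $K$ is algebraically closed in $E$. Let $Y$ be the smooth projective $K$-curve with function field $E$, which need not be geometrically connected. The group $G$ acts on $Y$ on the right. The set $R\subset Y(\overline K)$ of points with nontrivial stabilizer is finite, and stable under $G$ and $G_K$.

Let $k\supseteq K$ be a field, and let $y\in Y(\overline k)$ lie over a $k$-point of $Y/G$. The \emph{specialization} at that point is $k(y)/k$. If $y\notin R$, the equation
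\begin{equation}\label{eq:spec}
\delta(y)=y\cdot\varphi_y(\delta)\qquad(\delta\in G_k)
\end{equation}
defines a homomorphism $\varphi_y:G_k\to G$ whose kernel has fixed field $k(y)$. Moving $y$ in its fibre conjugates $\varphi_y$. We call the homomorphisms $\varphi_y$ \emph{attained}.

\subsection{Local behavior of specializations}
We first reduce (HG) to a statement about one ramified prime. We use Jordan's lemma: a subgroup of $G$ that meets every conjugacy class equals $G$.

\begin{lemma}\label{lem:unram}
Let $E/K(t)$ be a $K$-regular $G$-extension. If for almost all $\fp$ every ramified homomorphism $G_{K_\fp}\to G$ is attained, then $E/K(t)$ satisfies {\rm (HG)}.
\end{lemma}

\begin{proof}
For $\varphi:G_{K_\fp}\to G$, let $Y^\varphi\to\mathbb P^1$ be the twist of $Y$ over $K_\fp$ with Galois action $y\mapsto\delta(y)\varphi(\delta)^{-1}$. Its $K_\fp$-points outside $R$ are the $y$ with $\varphi_y=\varphi$.

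For almost all $\fp$, the curve $Y$ with its $G$-action has good reduction. If $\varphi$ is unramified, then $Y^\varphi$ has good reduction too, and it is geometrically connected of the same genus as $Y$. For $q$ large in terms of this genus, the Hasse--Weil bound and Hensel's lemma give it infinitely many $K_\fp$-points. Hence, for almost all $\fp$, every $\varphi$ is attained.

Describe a Grunwald problem at such primes by homomorphisms $\varphi_\fp:G_{K_\fp}\to G$. For each $g\in G$, add a further such prime $\fp$ and the unramified $\varphi_\fp$ with $\sigma\mapsto g$. By the implicit function theorem, the image of $Y^{\varphi_\fp}(K_\fp)\setminus R$ in $\mathbb P^1(K_\fp)$ is open, and it is nonempty. Weak approximation gives $t_0\in K$ in all these images. For $y\in Y(\overline K)$ over $t_0$, the map $\varphi_y:G_K\to G$ restricts to a conjugate of each $\varphi_\fp$. It is onto by Jordan's lemma, so $K(y)/K$ is a solution.
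\end{proof}

To attain ramified homomorphisms, fix $N\geq1$ and put $K'=K(\mu_N)$. For $K\subseteq k\subseteq K'$, let
\[
\Gamma_k=\mu_N\rtimes\Gal(K'/k)=\Gal\bigl(K'((x))/k((x^N))\bigr),
\]
where $(\zeta,\gamma)$ sends $\sum c_ix^i$ to $\sum\gamma(c_i)\zeta^ix^i$. A \emph{radical} at $\fp$ will mean an element $u\in\overline{K_\fp}$ with $u^N\in K_\fp$ and $0<|u|<1$. When $k\subseteq K_\fp$, it defines a homomorphism
\[
\kappa_u:G_{K_\fp}\to\Gamma_k,\qquad \delta\mapsto(\delta(u)/u,\ \delta|_{K'}).
\]

\begin{lemma}\label{lem:subst}
Let $E/K(t)$ be a $G$-extension, $k=K(\alpha)\subseteq K'$, and $\rho:\Gamma_k\to G$ a homomorphism. Suppose that a $K$-embedding $j:E\to K'((x))$ satisfies
\begin{equation}\label{eq:j}
j(t)=\alpha+x^N,\qquad \delta\circ j=j\circ\rho(\delta)\quad(\delta\in\Gamma_k).
\end{equation}
Then for almost all $\fp$ with $k\subseteq K_\fp$, and every radical $u$ at $\fp$, the homomorphism $\rho\circ\kappa_u$ is attained.
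\end{lemma}

\begin{proof}
The integral closure $\Lambda$ of $K[t]$ in $E$ is a finitely generated $K$-algebra, and $j$ maps it to algebraic power series in $K'[[x]]$. By Eisenstein's theorem, the coefficients of such a series are all integral outside a finite set of primes. Apply this to generators of $\Lambda$. For almost all $\fp$, every series in $j(\Lambda)$ then converges on $|x|<1$.

So $y:h\mapsto (jh)(u)$ is a $K$-algebra homomorphism $\Lambda\to\overline{K_\fp}$, that is, a point of $Y$ over $t_0=\alpha+u^N\in K_\fp$. For almost all $\fp$, each finite branch point $\beta\ne\alpha$ has $|\beta-\alpha|=1$, so $y\notin R$. For $\delta\in G_{K_\fp}$ and $jh=\sum c_ix^i$,
\[
\delta(y(h))=\sum\delta(c_i)\,\delta(u)^i=\bigl(\kappa_u(\delta)\,jh\bigr)(u)=y\bigl(\rho(\kappa_u(\delta))\,h\bigr).
\]
This is \eqref{eq:spec} with $\varphi_y=\rho\circ\kappa_u$.
\end{proof}

\subsection{Embedding problems with local conditions}

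\begin{lemma}\label{lem:approx}
Let $G$ be as in Theorem \ref{thm:main} ii). Let $F$ be a field of characteristic $0$, and let $F_v$ be its completions at finitely many inequivalent discrete valuations. Given homomorphisms $\psi_v:G_{F_v}\to G$, some $\psi:G_F\to G$ restricts to a conjugate of each $\psi_v$.
\end{lemma}

\begin{proof}
We claim that $H^1(F,C)\to\prod_vH^1(F_v,C)$ is onto for every $G_F$-module $C$ that is a cyclic group of order $n=\ell^e>1$, where $\ell$ is an odd prime or $n=2$.

The group $(\zz/\ell n)^\times$ is cyclic; let the integer $c>1$ generate it. The class $g$ of $c$ generates $\Delta=(\zz/n)^\times$. With $d=|\Delta|$, the exact power of $\ell$ dividing $c^d-1$ is $n$. Consider
\[
0\to\zz[\Delta]\xrightarrow{\ g-c\ }\zz[\Delta]\to\zz/(c^d-1)\to0 .
\]
The action of $G_F$ on $\widehat C=\Hom(C,\overline F^\times)$ is given by a homomorphism $G_F\to\Delta$. Through it, this becomes an exact sequence of $G_F$-modules, and $\widehat C$ is the $\ell$-primary part of the last term. Dualizing gives
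\[
1\to C\times C'\to T\to T\to1,
\]
where $C'$ has order prime to $\ell$ and $T$ is the multiplicative group of an \'etale $F$-algebra. By Hilbert's Theorem 90, the connecting map $T(F_v)\to H^1(F_v,C)$ is onto. Its kernel contains the $n$-th powers, so it is open. As $T(F)$ is dense in $\prod_vT(F_v)$, the claim follows.

Write $G=A\rtimes B$, allowing $B=1$. The claim for the trivial module $B$ gives $\beta:G_F\to B$ agreeing with each $\psi_v$ modulo $A$. Let $G_F$ act on $A$ through $\beta$. Over $F$ and over each $F_v$, the $A$-conjugacy classes of lifts of $\beta$ to $G$ are the elements of $H^1(\,\cdot\,,A)$. The claim for $A$ now gives $\psi$.
\end{proof}

\section{Three obstructions to local dimension $1$}

\subsection{Statement of the obstructions}

\begin{lemma}\label{lem:obs}
Let $E_i/F_i$ be finitely many finite Galois extensions of function fields in one variable over $K$. Let $H$ be one of the following groups, where $\ell$ and $r$ are primes:
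\begin{itemize}
\item[a)] $C_\ell\times C_\ell$;
\item[b)] $C_r\times C_\ell$, provided $\zeta_\ell\notin K(\zeta_r)$;
\item[c)] $C_4$, provided $K\subset\mathbb R$.
\end{itemize}
Then for infinitely many $\fp$, the field $K_\fp$ has a ramified $H$-extension that is not a specialization of any $E_i/F_i$.
\end{lemma}

\subsection{The action on a tangent line}

\begin{prop}\label{prop:line}
Let $E/F$, $Y$ and $R$ be as in \S\ref{sec:ff}, and let $L/K$ be a finite Galois extension with $R\subseteq Y(L)$. For almost all $\fp$, and every ramified specialization $M/K_\fp$ of $E/F$, the group $D=\Gal(ML/K_\fp)$ acts faithfully on a one-dimensional $L$-vector space $V$, in such a way that
\[
\delta(cv)=\delta(c)\,\delta(v)\qquad(\delta\in D,\ c\in L,\ v\in V).
\]
\end{prop}

\begin{proof}
Extend $Y$ and its $G$-action to a projective scheme over $\mathcal O_K[1/m]$, for some $m\ge1$. Over $\mathcal O_L[1/m]$, consider two closed subsets: the union of the fixed loci of all $g\neq1$, and the union of the sections through the points of $R$. Both have generic fibre $R$. After inverting finitely many more primes, they coincide, the sections are disjoint, and $L/K$ is unramified.

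Let $\fp\nmid m$. Reduction $y\mapsto\bar y$ is defined on all of $Y(\overline{K_\fp})$, and commutes with $G$ and $G_{K_\fp}$. Write $M=K_\fp(y)$ as in \S\ref{sec:ff}. Since $M$ is ramified and $L$ is not, $y\notin R$. Put $\varphi=\varphi_y$, and take $\delta$ in the inertia group with $\varphi(\delta)\ne1$. Reducing \eqref{eq:spec} gives $\bar y=\bar y\varphi(\delta)$, so $\bar y=\bar z$ for some $z\in R$. Now for \emph{every} $\delta\in G_{K_\fp}$, the points $\delta(z)$ and $z\varphi(\delta)$ of $R$ have the same reduction by \eqref{eq:spec}. Hence
\[
\delta(z)\varphi(\delta)^{-1}=z\qquad(\delta\in G_{K_\fp}).
\]
So $v\mapsto\delta(v)\varphi(\delta)^{-1}$ is a semilinear action of $G_{K_\fp}$ on the tangent line $V$ of $Y_L$ at $z$. It factors through $D$.

Suppose $\delta$ acts trivially on $V$. By semilinearity it fixes $L$. Then $g=\varphi(\delta)$ fixes $z$ and acts trivially on $V$. If $g$ moved a local parameter $w$ at $z$, we would have $gw=w+cw^e+\cdots$ with $c\neq0$ and $e\ge2$. Then $g^nw=w+ncw^e+\cdots\ne w$ for all $n\geq1$, although $g$ has finite order. So $g$ is the identity near $z$, and $g=1$ because $R$ is finite. Thus $\delta$ fixes $M$ as well.
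\end{proof}

\subsection{Proof of Lemma \ref{lem:obs}}
Take a finite Galois extension $L/K$ that contains $\mu_{|H|}$ and over which the points of $R$ are rational for every $E_i/F_i$. In each case we choose an element $\gamma\in\Gal(L/K)$. By Chebotarev's theorem, it is the Frobenius of infinitely many $\fp$, for suitable embeddings $\overline K\subset\overline{K_\fp}$.

For almost all of these $\fp$, we define a ramified $H$-extension $M/K_\fp$ by a pair $(a,b)$ as in \eqref{eq:tame}. Suppose $M$ is a specialization, and take $D$ and $V$ from Proposition \ref{prop:line}. The group $D$ maps onto $H$ and onto $\langle\gamma\rangle$. Its elements that fix $L$ act on $V$ as scalars. We derive a contradiction.

\smallskip
a) Take $\gamma=1$. Then $q\equiv1\pmod\ell$, so we may let $a,b$ generate the two factors of $H$. Here $D=C_\ell\times C_\ell$ embeds into $L^\times$, which is impossible.

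\smallskip
b) Take $\gamma$ fixing $\zeta_r$ and moving $\zeta_\ell$. Its order on $\mu_\ell$ divides $\ell-1$. So after replacing $\gamma$ by a suitable $\gamma^{\ell^e}$, we may also assume that its order is prime to $\ell$. As $q\equiv1\pmod r$, we may let $a$ generate $C_r$ and $b$ generate $C_\ell$.

An element $\delta\in D$ of order $\ell$ fixes $L$, so it acts as a primitive $\ell$-th root of unity $\zeta$. Its conjugate by a lift of $\gamma$ acts as $\gamma(\zeta)\ne\zeta$. But $D$ is abelian, being a subgroup of $H\times\langle\gamma\rangle$.

\smallskip
c) View $L$ inside $\mathbb C$ and take for $\gamma$ complex conjugation, which has order $2$ as $\sqrt{-1}\in L$. As $q$ is odd, we may let $b$ generate $C_4$ and put $a=b^2$.

Identify $V$ with $L$. An element of $D$ over $\gamma$ acts as $v\mapsto c\bar v$ for some $c\in L^\times$. Its square acts as $c\bar c$, which is a positive root of unity and so equals $1$. The elements over $\gamma$ form the nontrivial coset of a subgroup of index $2$, so they generate $D$. Thus $D$ is generated by involutions, and cannot map onto $C_4$. \qed

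\section{Proof of the main results}

The following contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:strong}
For $K$ as in Theorem \ref{thm:main} and $G\ne1$, the following are equivalent:
\begin{itemize}
\item[i)] $\ld_K(G)=1$.
\item[ii)] $\hgd_K(G)=1$.
\item[iii)] Some $K$-regular $G$-extension $E/K(t)$ satisfies {\rm (HG)}.
\item[iv)] $G$ is as in Theorem \ref{thm:main} ii).
\end{itemize}
\end{theorem}

Finitely many extensions of transcendence degree $0$ are unramified at almost all $\fp$. On the other hand, for a prime $\ell$ dividing $|G|$, infinitely many $K_\fp$ have a ramified $C_\ell$-extension. So $1\le\ld_K(G)$, while $\ld_K(G)\le\hgd_K(G)$ by definition. This gives iii)$\Rightarrow$ii)$\Rightarrow$i). Theorems \ref{thm:nec} and \ref{thm:suff} close the circle.

\begin{theorem}\label{thm:nec}
If $K$ is as in Theorem \ref{thm:main} and $\ld_K(G)=1$, then $G$ is as in Theorem \ref{thm:main} ii).
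\end{theorem}

\begin{proof}
As just noted, extensions of transcendence degree $0$ contribute no ramified specializations for almost all $\fp$. So $G$ contains none of the groups $H$ of Lemma \ref{lem:obs}. By the hypothesis on cyclotomic fields, any two distinct primes can be named $\ell,r$ so that $\zeta_\ell\notin K(\zeta_r)$. Cases a) and b) therefore give:
\begin{equation}\label{eq:ab}
\text{every abelian subgroup of $G$ is cyclic of prime power order.}
\end{equation}
A group of prime power order whose abelian subgroups are cyclic is cyclic or generalized quaternion \cite[XII, Theorem 11.6]{CE}. By c), $G$ has no element of order $4$. So its Sylow subgroups are cyclic, and $4\nmid|G|$.

A group with cyclic Sylow subgroups is $A\rtimes B$, with $A$ and $B$ cyclic of coprime orders \cite[V, Theorem 11]{Za}. By \eqref{eq:ab}, these orders are prime powers, and no nontrivial element of $B$ commutes with a nontrivial element of $A$. So $G$ is $A$, or $B$, or a Frobenius group with kernel $A$ and complement $B$.
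\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}, forward direction]
We obtain \eqref{eq:ab} as before. If all Sylow subgroups are cyclic, the last paragraph applies. Otherwise a Sylow $2$-subgroup $S$ is generalized quaternion. Let $z$ be its unique involution. By \eqref{eq:ab}, $C_G(z)$ is a $2$-group, so it equals $S$. If $S\cap gSg^{-1}\ne1$, then $gzg^{-1}=z$, so $g\in S$. By Frobenius's theorem, $G=U\rtimes S$ for some $U$. The involution $z$ acts on $U$ without nontrivial fixed points, so $U$ is abelian, hence cyclic. Then $\Aut(U)$ is abelian, and $z\in[S,S]$ acts trivially on $U$. So $U=1$.
\end{proof}

The converse of Theorem \ref{thm:nec} needs no hypothesis on $K$.

\begin{theorem}\label{thm:suff}
Let $K$ be any number field and $G$ as in Theorem \ref{thm:main} ii). Then some $K$-regular $G$-extension $E/K(t)$ satisfies {\rm (HG)}.
\end{theorem}

From now on $N=|G|^2$, and $K'$, $\Gamma_k$, $\kappa_u$ are as in Lemma \ref{lem:subst}.

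\begin{lemma}\label{lem:radical}
Let $G$ be as in Theorem \ref{thm:main} ii), $\fp\nmid N$, and $k=K'\cap K_\fp$. Every ramified $\varphi:G_{K_\fp}\to G$ equals $\rho\circ\kappa_u$ for some radical $u$ and some homomorphism $\rho:\Gamma_k\to G$.
\end{lemma}

\begin{proof}
First try $u=\pi^{1/N}$. As $K_\fp(u)/K_\fp$ is totally ramified, we may choose the Frobenius lift $\sigma$ to fix $u$. Let $(a,b)$ be as in \eqref{eq:tame}, and let $f=[K':k]$ be the order of $q$ modulo $N$. The images of $\tau$ and $\sigma$ under $\kappa_u$ generate the factors $\mu_N$ and $\Gal(K'/k)$ of $\Gamma_k$, with defining relations
\[
\tau^N=\sigma^f=1,\qquad\sigma\tau\sigma^{-1}=\tau^q .
\]
So if $b^f=1$, then $\varphi$ factors through $\kappa_u$, and we are done.

Suppose $b^f\neq1$. This element commutes with $b$, and also with $a$ since $q^f\equiv1\pmod N$. By Remark \ref{rem:frob}, $\langle a,b\rangle$ is cyclic of order $d=\ell^e$, where $\ell$ is an odd prime or $d=2$. We claim that $d\mid q-1$. From $a\ne1$ and $a^{q-1}=1$ we get $\ell\mid q-1$, which settles $d=2$. For odd $\ell$, it gives the elementary identity
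\begin{equation}\label{eq:lte}
v_\ell(q-1)=v_\ell(q^f-1)-v_\ell(f).
\end{equation}
Here $v_\ell(q^f-1)\geq 2e$ because $d^2\mid N$, and $v_\ell(f)<e$ because $b^f\ne1$. The claim follows.

Thus $\mu_d\subset k$. By Kummer theory, $\varphi(\delta)=\iota(\delta(w)/w)$ for some $\iota:\mu_d\to G$ and some $w$ with $w^d\in K_\fp^\times$. Multiplying $w$ by a power of $\pi$, we may assume $|w|<1$. Now choose $u$ with $u^{N/d}=w$ instead, and put $\rho(\zeta,\gamma)=\iota(\zeta^{N/d})$. This is a homomorphism since $\gamma$ fixes $\mu_d$, and $\varphi=\rho\circ\kappa_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
There are finitely many pairs $(k,\rho)$ with $K\subseteq k\subseteq K'$ and $\rho\in\Hom(\Gamma_k,G)$. We use them all. For each pair choose $\alpha$ with $k=K(\alpha)$. After adding suitable integers, these elements are pairwise non-conjugate over $K$, so they define distinct places of $K(t)$. The substitution $t=\alpha+x^N$ identifies the completion at $\alpha$ with $k((x^N))$. By Lemma \ref{lem:approx}, there is $\psi:G_{K(t)}\to G$ whose restriction at each of these places is conjugate to
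\[
G_{k((x^N))}\longrightarrow\Gamma_k\xrightarrow{\ \rho\ }G .
\]
Let $E$ be the fixed field of $\ker\psi$.

The group $\Gamma_{K'}=\mu_N$ maps onto every cyclic subgroup of $G$. So the image of $\psi$ meets every conjugacy class, and $\psi$ identifies $\Gal(E/K(t))$ with $G$. For each pair $(k,\rho)$, the local condition gives an embedding $j:E\to K'((x))$ with $j(t)=\alpha+x^N$. After composing with an element of $G$, it satisfies \eqref{eq:j}. The pair with $k=K$ and $\rho$ trivial embeds $E$ into $K((x^N))$, so $E/K(t)$ is $K$-regular.

By Lemmas \ref{lem:radical} and \ref{lem:subst}, for almost all $\fp$ every ramified homomorphism $G_{K_\fp}\to G$ is attained. Lemma \ref{lem:unram} gives (HG).
\end{proof}

This completes the proof of Theorems \ref{thm:strong} and \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:qi}, converse assertion]
The last proof uses the structure of $G$ only through Lemmas \ref{lem:approx} and \ref{lem:radical}. By Saltman's approximation theorem \cite[\S5, Theorem 5.9]{Sa}, the conclusion of Lemma \ref{lem:approx} holds over $F=K(t)$ for any group with a generic extension over $K$.

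In Lemma \ref{lem:radical} we now have $q\equiv1\pmod4$ for odd $\fp$, so \eqref{eq:lte} also holds for $\ell=2$. It therefore suffices that $\langle a,b\rangle$ be cyclic of prime power order when $b^f\ne1$. For the cyclic and Frobenius groups, this follows from their centralizers as before. In a generalized quaternion group, either $a^4=1$, or the only conjugates of $a$ are $a^{\pm1}$ and $a^q\neq a^{-1}$. In both cases $bab^{-1}=a^q=a$. So $\langle a,b\rangle$ is abelian, hence cyclic.
\end{proof}

\end{document}
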